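\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\sumstar}{\operatornamewithlimits{\sum\nolimits^*}}
\newcommand{\sumeven}{\operatornamewithlimits{\sum\nolimits^e}}
\newcommand{\one}{\mathbf 1}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The mean-square of Dirichlet L-functions by the midpoint rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of Conrey's asymptotic formula for
$$S_q^+:=\sumstar_{\substack{\chi\bmod q\\ \chi(-1)=1}}L(u,\chi)L(v,\overline\chi),
\qquad u=\tfrac12+\alpha,\quad v=\tfrac12+\beta,$$
where $q\ge2$ and the sum is over primitive characters. We call the shifts \emph{small} if
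$|\alpha|,|\beta|\le\min\{1/4,\,C/\log q\}$. Here $C$ is any fixed number, and implied constants may depend on it.

Heath-Brown [HB] found an asymptotic series for the mean-square at $1/2$ over all characters modulo $q$. Motohashi [Mo] and Katsurada and Matsumoto [KM] studied the sum over all characters by Atkinson's dissection [At], and Bainbridge, Khan and Tang [BKT] have given another proof of Heath-Brown's series. For primitive characters, Conrey [C] confirmed the main term predicted in [CFKRS] and found secondary terms attached to the factorizations of $q$.

To state his result, let
$$X(s)=2(2\pi)^{s-1}\Gamma(1-s)\cos\tfrac\pi2(1-s),$$
so that $\zeta(s)=X(s)\zeta(1-s)$ and $X(s)X(1-s)=1$. A subscript $q$ on $\zeta$ or $L$ removes the Euler factors at the primes dividing $q$. We write $\phi^*(q)$ for the number of primitive characters and $\tau$ for the Gauss sum. For $cd=q$ with $(c,d)=1$, put
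$$T_{u,v}(c,d)=\frac{q^{1-u}X(u)}{\phi(d)}\sumeven_{\psi\bmod d}
\tau(\overline\psi)\overline\psi(c)L_q(1-u,\psi)L_q(v,\psi),$$
the sum being over even characters. Finally, let
\begin{align*}
\mathcal M_q={}&\frac{\phi^*(q)}2\Big(\zeta_q(u+v)+q^{1-u-v}X(u)X(v)\zeta_q(2-u-v)\Big)\\
&+\frac1q\sum_{\substack{cd=q\\(c,d)=1}}\mu^2(c)\phi(d)\,
\big(T_{u,v}+T_{v,u}\big)\big(\max\{c,d\},\min\{c,d\}\big),
\end{align*}
taken as a limit when $u+v=1$. In this notation Theorem 5 of [C] reads as follows.

\begin{theorem}[Conrey]\label{thm:C}
For small shifts and any $D$,
$$S_q^+=\mathcal M_q+O\bigg(\frac1q\sum_{\substack{d\mid q\\ d\le D}}\phi(d)d^{3/2}
+\sqrt q\sum_{\substack{d\mid q\\ d>D}}\frac{\phi(d)}{d^{3/2}}+q^\epsilon+q^{\epsilon-1}D^2\bigg).$$
\end{theorem}

With $D=\sqrt q$ this error is $O(q^{1/4+\epsilon})$. Our proof shows that the term $q^\epsilon$ alone suffices; see Theorem \ref{thm:main}.

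The idea is to write $S_q^+$ as a sum of $|m|^{-u}|n|^{-v}$ with periodic weights and to fix $m-n$. What remains is a Riemann sum for $|1+x|^{-u}|x|^{-v}$, and once the two singularities are subtracted the midpoint rule estimates it. The diagonal and the integral give the first line of $\mathcal M_q$, and the two subtracted terms give the second. The only other analytic tools are Euler's beta integral and the classical properties of the Hurwitz zeta-function.

Section 2 contains the whole proof. Section 3 compares it with Conrey's and records what is borrowed. In Section 4 the same lemma yields Conrey's reciprocity formula for the twisted moment, which Young [Y] and Bettin [B] have sharpened by other methods.

\section{Initial considerations and the proof}

Sums with no stated range are over $\mathbb Z$, and $|0|^{-s}$ means $0$ for every $s$. A Dirichlet series in one or two variables with periodic coefficients is a finite combination of Hurwitz zeta-functions, or of products of two of them. We always mean its meromorphic continuation. In this sense Hurwitz's formula [Ap, Theorem 12.6], added at $x$ and $-x$, says that
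\begin{equation}\label{eq:H}
F_s(x):=\sum_m e(mx)|m|^{-s}=X(s)\sum_k|k+x|^{s-1}
\end{equation}
for rational $x$, where $e(x)=e^{2\pi ix}$.

For a function $f$ on $\mathbb Z^2$ that is periodic in each variable, let
$$Z(f)=\frac14\sum_{m,n}f(m,n)|m|^{-u}|n|^{-v}.$$
Write $f_1(m,n)=f(m+n,n)$ and $f_2(m,n)=f(m,m+n)$, and let $\tilde f(h)$ be the mean of $f(n+h,n)$ over $n$. Put
$$P(f)=\frac14\sum_nf(n,n)|n|^{-u-v}+\frac B4\sum_h\tilde f(h)|h|^{1-u-v},
\qquad B=X(u)X(v)X(2-u-v),$$
and define $R(f)$ by
\begin{equation}\label{eq:three}
Z(f)=Z(f_1)+Z(f_2)+P(f)+R(f).
\end{equation}
Each term is linear in $f$. We first show that $R$ is small for lattices.

\begin{lemma}[A three-term relation]\label{lem:three}
Let $f$ be the indicator function of a subgroup $\Lambda$ of finite index in $\mathbb Z^2$. Define $g,\ell\ge1$ by
$$\{n:(n,n)\in\Lambda\}=g\mathbb Z,\qquad \{m-n:(m,n)\in\Lambda\}=\ell\mathbb Z,$$
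and let $\sigma=\max\{\Re u,\Re v\}$. For $|\alpha|,|\beta|\le1/4$ we have, with an absolute constant,
\begin{equation}\label{eq:R}
R(f)\ll\sum_{h\ge1,\ \ell\mid h}h^{-\Re(u+v)}\min\{1,g/h\}^{1-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $(u,v)$ ranges over the region $0<\Re u,\Re v<2$, and estimates are uniform on compact subsets. Let
$$\Phi(x)=|1+x|^{-u}|x|^{-v}-|x|^{-v}-|1+x|^{-u}=\big(|1+x|^{-u}-1\big)\big(|x|^{-v}-1\big)-1.$$
Let $\delta=\delta(x)$ be the distance from $x$ to $\{0,-1\}$, and let $\rho(t)=\min\{1,t\}^{1-\sigma}$. Each bracket vanishes at the singular point of the other. Hence $\Phi+1=0$ when $\delta=0$, and otherwise
\begin{equation}\label{eq:Phi}
\Phi(x)+1\ll\rho(\delta),\qquad \Phi''(x)\ll\rho(\delta)\delta^{-2}.
\end{equation}

Suppose first that $\Re u,\Re v>1$. Then
$$\int_{\mathbb R}\Phi=\int_{-2}^2\Phi+\frac{2^{2-v}}{1-v}+\frac{1+3^{1-u}}{1-u}
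+\int_{|x|>2}|1+x|^{-u}|x|^{-v}\,dx.$$
The right side is meromorphic for $\frac12<\Re u,\Re v<2$. When $\frac12<\Re u,\Re v<1$ it equals $\int_{\mathbb R}|1+x|^{-u}|x|^{-v}dx$, which splits at $-1$ and $0$ into three beta integrals. Put $(s_1,s_2,s_3)=(1-u,1-v,u+v-1)$. Since $s_1+s_2+s_3=1$, the three integrals add up to
\begin{equation}\label{eq:beta}
\frac{\Gamma(s_1)\Gamma(s_2)\Gamma(s_3)}{\pi}\,(\sin\pi s_1+\sin\pi s_2+\sin\pi s_3)
=\frac4\pi\prod_{j=1}^3\Gamma(s_j)\cos\frac{\pi s_j}2=B.
\end{equation}
Thus $\int_{\mathbb R}\Phi=B$ for $\Re u,\Re v>1$.

In that range all the series defining $R(f)$ converge absolutely. Collecting the terms that contain $f(n+h,n)$ gives
$$4R(f)=\sum_{h\ne0}|h|^{-u-v}\Big(\sum_nf(n+h,n)\Phi(n/h)-|h|\tilde f(h)\int_{\mathbb R}\Phi\Big).$$
Only multiples $h$ of $\ell$ contribute. For these, $n$ runs over one residue class modulo $g$, and $\tilde f(h)=1/g$. So the points $x=n/h$ are the midpoints of intervals $J_x$ of length $\eta=g/|h|$ that tile the line, and
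\begin{equation}\label{eq:mid}
4R(f)=\sum_{h\ne0,\ \ell\mid h}|h|^{-u-v}E_h,\qquad
E_h=\sum_x\Big(\Phi(x)-\frac1\eta\int_{J_x}\Phi\Big).
\end{equation}

We now bound $E_h$ in the whole region $0<\Re u,\Re v<2$. If $\delta\ge\eta$ throughout $J_x$, the midpoint rule bounds the summand by $\eta\int_{J_x}|\Phi''|$. By \eqref{eq:Phi}, and since $\sigma>0$, these intervals contribute
$$\ll\eta\int_\eta^\infty\rho(t)t^{-2}\,dt\ll\rho(\eta).$$
At most six intervals remain, and $\delta\le2\eta$ on them. There we replace $\Phi$ by $\Phi+1$, which does not change the summand. Since $\sigma<2$, the average of $\Phi+1$ over such an interval is $\ll\eta^{-1}\int_0^{2\eta}\rho(t)\,dt\ll\rho(\eta)$. At the midpoint, $\delta$ is either $0$ or lies between $1/|h|=\eta/g$ and $2\eta$, so $\Phi(x)+1\ll(1+g^{\sigma-1})\rho(\eta)$. Therefore
$$E_h\ll(1+g^{\sigma-1})\rho(g/|h|).$$
These bounds show that each $E_h$ is holomorphic and that the $h$-th term of \eqref{eq:mid} is $O_g(|h|^{-1-\min\{\Re u,\Re v\}})$. Hence \eqref{eq:mid} holds in the whole region by analytic continuation. For $\sigma\le1$ we have $g^{\sigma-1}\le1$, and \eqref{eq:R} follows.
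\end{proof}

For $f$ as in the lemma, the functional equation of $\zeta$ gives
\begin{equation}\label{eq:P}
P(f)=\frac1{2g}\Big(g^{-z}\zeta(1+z)+\ell^{-z}X(u)X(v)\zeta(1-z)\Big),\qquad z=\alpha+\beta.
\end{equation}
From now on all estimates are for small shifts. If $g,\ell\le q$, then
\begin{equation}\label{eq:PR}
P(f)\ll\frac{\log q}g,\qquad R(f)\ll\frac{\log q}\ell.
\end{equation}
The first bound holds because $\zeta(1\pm z)=\pm1/z+O(1)$, while $g^{-z}$, $\ell^{-z}$ and $X(u)X(v)=X(u)/X(u-z)$ are all $1+O(|z|\log q)$. For the second, the terms of \eqref{eq:R} with $h\le q$ are $O(1/h)$, and the others add up to $O(q^{1-\Re(u+v)}/\ell)=O(1/\ell)$.

We turn to the characters. Since $\sum_m\chi(m)|m|^{-s}=(1+\chi(-1))L(s,\chi)$, we have
$$S_q^+=Z(w),\qquad w(m,n)=\sumstar_{\chi\bmod q}\chi(m)\overline\chi(n).$$
Let $\chi_0$ be the principal character modulo $q$, and write Ramanujan's sum as
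$$r_d(m)=\sum_{\substack{j\bmod d\\ (j,d)=1}}e(jm/d)=\sum_{a\mid(d,m)}a\,\mu(d/a).$$
In what follows $cd=q$ always denotes a factorization with $(c,d)=1$, and we put
$$f_{c,d}(m,n)=\chi_0(n)\,r_c(m)\,r_d(m-n).$$

\begin{lemma}[Primitive characters and Ramanujan sums]\label{lem:w}
We have
\begin{gather}
w=\frac1q\sum_{cd=q}\mu^2(c)\phi(d)f_{c,d},\label{eq:w}\\
Z(f_{c,d})=T_{u,v}(c,d),\qquad Z\big((f_{c,d})_1\big)=T_{u,v}(d,c),\label{eq:T}\\
P(w)=\frac{\phi^*(q)}2\Big(\zeta_q(u+v)+q^{1-u-v}X(u)X(v)\zeta_q(2-u-v)\Big).\label{eq:Pw}
\end{gather}
\end{lemma}

\begin{proof}
At a fixed point $(m,n)$, both sides of \eqref{eq:w} are multiplicative in $q$ and vanish unless $(n,q)=1$. So let $q=p^j$ with $p\nmid n$. Subtracting the imprimitive characters from the set of all characters gives
\begin{align*}
w(m,n)&=(p-1)\one_{p\mid m-n}-1+\one_{p\mid m}=\tfrac{p-1}p\,r_p(m-n)+\tfrac1p\,r_p(m)&&(j=1),\\
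w(m,n)&=\phi(p^j)\one_{p^j\mid m-n}-\phi(p^{j-1})\one_{p^{j-1}\mid m-n}=\tfrac{\phi(q)}q\,r_q(m-n)&&(j\ge2).
\end{align*}
This proves \eqref{eq:w}.

Next, multiply \eqref{eq:H} at $x=j/q$ by $e(-jt/q)$, where $t$ is an integer, and sum over the reduced residues $j$:
\begin{equation}\label{eq:Hr}
\sum_mr_q(m-t)|m|^{-s}=q^{1-s}X(s)\sum_k\chi_0(k)e(-kt/q)|k|^{s-1}.
\end{equation}
If $c\overline c\equiv1\bmod d$, then $r_c(m)r_d(m-n)=r_q(m-c\overline cn)$. So \eqref{eq:Hr} gives, initially for $\Re u<0$ and $\Re v>1$,
$$Z(f_{c,d})=\tfrac14q^{1-u}X(u)\sum_{k,n}\chi_0(kn)e(-kn\overline c/d)|k|^{u-1}|n|^{-v}.$$
Insert $e(j/d)=\phi(d)^{-1}\sum_{\psi\bmod d}\tau(\overline\psi)\psi(j)$, which is valid for $(j,d)=1$. The odd $\psi$ drop out, leaving $T_{u,v}(c,d)$. The second formula in \eqref{eq:T} follows, because $(f_{c,d})_1(m,n)=f_{d,c}(m,-n)$.

Finally, $w(n,n)=\phi^*(q)\chi_0(n)$, which gives the first term of \eqref{eq:Pw}. A primitive character satisfies $\chi(n)=\tau(\overline\chi)^{-1}\sum_{j\bmod q}\overline\chi(j)e(jn/q)$ with $|\tau(\overline\chi)|^2=q$. By Parseval's identity, $\tilde w(h)=\phi^*(q)r_q(h)/q$. Now \eqref{eq:Hr} with $t=0$ and $s=u+v-1$ gives the second term, since $BX(u+v-1)=X(u)X(v)$.
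\end{proof}

Let $\omega(q)$ be the number of distinct primes dividing $q$.

\begin{lemma}[The error terms]\label{lem:err}
We have
$$R(f_{c,d})\ll4^{\omega(q)}c\log q,\qquad
T_{u,v}(c,d)-T_{u,v}(d,c)\ll4^{\omega(q)}(c+d)\log q.$$
\end{lemma}

\begin{proof}
Expand $r_c$, $r_d$ and $\chi_0$ as divisor sums. Then $f_{c,d}$ becomes a sum of $4^{\omega(q)}$ terms $\pm ab\,f$, where $a\mid c$, $b\mid d$, $k\mid q$, and $f$ is the indicator function of the lattice
$$a\mid m,\qquad b\mid m-n,\qquad k\mid n.$$
This lattice has $a\mid g\mid q$ and $b\mid\ell\mid q$. By \eqref{eq:PR},
$$ab\,R(f)\ll a\log q,\qquad ab\,P(f)\ll b\log q,$$
and the first claim follows. By \eqref{eq:three} and \eqref{eq:T}, the second will follow from $Z(f_2)\ll(ab)^{-1/2}\log q$.

The function $f_2$ detects the conditions $a\mid m$, $b\mid n$, $k\mid m+n$, so
$$Z(f_2)=\frac{a^{-u}b^{-v}}{4k}\sum_{j\bmod k}F_u(aj/k)F_v(bj/k).$$
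Let $s$ be $u$ or $v$, and let $x$ be a multiple of $1/k$ at distance $\|x\|$ from $\mathbb Z$. If $x\in\mathbb Z$, then $F_s(x)=2\zeta(s)\ll1$. Otherwise \eqref{eq:H} and the bound $\zeta(1-s,y)=y^{s-1}+O(1)$ for $0<y\le1$ give $F_s(x)\ll\|x\|^{\Re s-1}\ll\|x\|^{-1/2}$. Modulo $1$, the points $aj/k$ cover the multiples of $(a,k)/k$ equally often. So the mean of $|F_u(aj/k)|^2$ over $j$ is $O(\log2k)$, and likewise for $F_v(bj/k)$. By Cauchy's inequality,
\begin{equation}\label{eq:CS}
\frac1k\sum_{j\bmod k}|F_u(aj/k)F_v(bj/k)|\ll\log2k
\end{equation}
for all integers $a,b$ and all $k\le q$. This gives the required bound.
\end{proof}

Now apply \eqref{eq:three} to $w$. The term $P(w)$ is the first line of $\mathcal M_q$, by \eqref{eq:Pw}. The sum \eqref{eq:w} has at most $2^{\omega(q)}$ terms, and $c\phi(d)\le q$ in each. So Lemma \ref{lem:err} gives $R(w)\ll8^{\omega(q)}\log q$. By \eqref{eq:w} and \eqref{eq:T},
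$$Z(w_1)=\frac1q\sum_{cd=q}\mu^2(c)\phi(d)T_{u,v}(d,c).$$
In the terms with $c>d$, Lemma \ref{lem:err} lets us replace $T_{u,v}(d,c)$ by $T_{u,v}(c,d)$, again at a total cost of $O(8^{\omega(q)}\log q)$. Lastly $w(m,n)=w(n,m)$, so $Z(w_2)$ is $Z(w_1)$ with $u$ and $v$ exchanged. This proves our main result.

\begin{theorem}\label{thm:main}
For $q\ge2$ and small shifts,
$$S_q^+=\mathcal M_q+O\big(8^{\omega(q)}\log q\big).$$
\end{theorem}

Since $8^{\omega(q)}\log q\ll_\epsilon q^\epsilon$, Theorem \ref{thm:C} follows for every $D$. To specialize to the central point, put $A=\gamma-\log8\pi$ and note that $X(1/2)=1$ and $X'(1/2)=2\gamma-A+\pi/2$.

\begin{corollary}
For $q\ge2$,
\begin{align*}
\sumstar_{\substack{\chi\bmod q\\ \chi(-1)=1}}&|L(\tfrac12,\chi)|^2
=\frac{\phi^*(q)\phi(q)}{2q}\Big(\log q+A-\frac\pi2+2\sum_{p\mid q}\frac{\log p}{p-1}\Big)\\
&+\frac2q\sum_{cd=q}\mu^2(c)\phi(d)\,T_{\frac12,\frac12}\big(\max\{c,d\},\min\{c,d\}\big)
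+O\big(8^{\omega(q)}\log q\big).
\end{align*}
\end{corollary}

\begin{remark}\label{rem:odd}
Odd characters need only changes of sign. Let $[x]^{-s}=\operatorname{sgn}(x)|x|^{-s}$, and let $Y$ be $X$ with the cosine replaced by a sine. Define $Z^-$ using $[m]^{-u}[n]^{-v}$, and define $P^-$ by replacing $X(u)X(v)$ with $Y(u)Y(v)$ in $B$. The function in Lemma \ref{lem:three} becomes
$$\Phi^-(x)=[1+x]^{-u}[x]^{-v}-[x]^{-v}+[1+x]^{-u}=\big([1+x]^{-u}-1\big)\big([x]^{-v}+1\big)+1,$$
and $\Phi^--1$ obeys the bounds used for $\Phi+1$. In \eqref{eq:beta} the term $\sin\pi s_3$ changes sign, which turns the first two cosines into sines. Formula \eqref{eq:H} holds for the signed powers with $iY(s)$ in place of $X(s)$. So Lemma \ref{lem:three}, \eqref{eq:PR} and \eqref{eq:CS} remain true.

Let $T^-$ be $T$ with $-iY$ in place of $X$ and with $\psi$ odd. The two values in \eqref{eq:T} become $T^-_{u,v}(c,d)$ and $-T^-_{u,v}(d,c)$. Hence Theorem \ref{thm:main} holds for odd characters, with $Y(u)Y(v)$ in the first line of $\mathcal M_q$. In the second line $T$ is replaced by $T^-$ when $c>d$ and by $-T^-$ when $c<d$.
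\end{remark}

\section{Remarks on Conrey's proof}

The proof in [C] follows Heath-Brown in introducing a smoothing kernel $K$. It splits the divisors of $q$ at $D$ and shifts a contour in each range. The upper range needs the poles and the decay of the Mellin transforms of $e^{\pm ix}K(x)$. Both ranges need a mean-value estimate for $L(it,\psi)$, and a further contour argument removes $K$ from the main term. Here the one Riemann sum \eqref{eq:mid}, together with the elementary bound \eqref{eq:CS}, replaces these steps.

The error is smaller because we estimate it without expanding into the characters $\psi$, a step that costs the size of a Gauss sum. When $q$ is a product of two primes of about the same size, the error $O(q^{1/4})$ of [C] becomes $O(\log q)$.

Several ingredients come from earlier work. Sorting by $m-n$ and continuing in two complex variables is Atkinson's method, as applied to characters in [Mo] and [KM]. Riemann sums with an algebraic singularity were analyzed by Navot [N]. Young [Y] obtains reciprocity from the same approximations, $|m|\approx|m-n|$ or $|n|\approx|m-n|$, made inside an approximate functional equation. Bettin [B] proves a three-term relation for prime moduli by continued fractions, and he uses Hurwitz's formula much as we do in \eqref{eq:T}. Identity \eqref{eq:w} is the finite Fourier transform of the average of Gauss sums computed in [C]. At $u=v=1$ the function $\Phi^-$ vanishes away from $0$ and $-1$; this is the partial fraction identity behind the reciprocity law for Dedekind sums, as in [Sc].

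What we add is the bound \eqref{eq:R}, uniform over all lattices, and its use to treat the coprimality conditions, the main terms and the exchange of $c$ and $d$ together.

\section{Twisting}

For a prime $p$ and $p\nmid a$, let
$$S(p,a)=\sumstar_{\chi\bmod p}|L(\tfrac12,\chi)|^2\chi(a).$$
Take $u=v=\frac12$. For the indicator function of a lattice, $Z+Z^-$ is the sum of $m^{-u}n^{-v}$ over its points with $m,n\ge1$. Let $N(a,k)$ be this value for the lattice $am\equiv n\bmod k$. By \eqref{eq:CS} and Remark \ref{rem:odd}, $N(a,k)\ll\log2k$. Orthogonality then gives
\begin{equation}\label{eq:SN}
S(p,a)=(p-1)\Big(N(a,p)-\frac{\zeta(\frac12)^2}p\Big)-\zeta_p(\tfrac12)^2=pN(a,p)+O(\log p).
\end{equation}

Let $h<p$ be another prime, and let $f$ detect the conditions $h\mid m$, $p\mid m-n$. Then $g=h$ and $\ell=p$. The function $f_1$ detects $p\mid m$, $h\mid m+n$, and $f_2$ detects $h\mid m$, $p\mid n$. Add \eqref{eq:three} to its odd version and use \eqref{eq:R} and \eqref{eq:P}, noting that $Y(1/2)=1$ and $Y'(1/2)=2\gamma-A-\pi/2$. The result is
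$$\frac{N(h,p)}{\sqrt h}=\frac{N(-p,h)}{\sqrt p}+\frac{\zeta(\frac12)^2}{\sqrt{hp}}
+\frac{\log(p/h)+A}h+O\Big(\frac{h^{1/2}}{p^{3/2}}\Big).$$
This is the bound in Theorem 1 of [B]. Multiplying by $p\sqrt h$ and using \eqref{eq:SN} for both primes, we recover Theorem 10 of [C] in the following form.

\begin{theorem}
Uniformly for primes $h<p$,
$$S(p,h)=\sqrt{\frac ph}\,S(h,-p)+\frac p{\sqrt h}\Big(\log\frac ph+A\Big)+\zeta(\tfrac12)^2\sqrt p
+O\Big(\frac h{\sqrt p}+\sqrt{\frac ph}\,\log p\Big).$$
\end{theorem}

\end{document}
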